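\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\H{\mathbb H}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\area{\mathrm{area}}
\def\PSL{\mathrm{PSL}(2,\C)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Ruled triangles and the counting of minimal surfaces]{Ruled triangles and the counting of minimal surfaces in negatively curved $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calegari, Marques and Neves that the hyperbolic metric is the only minimizer of minimal surface entropy among metrics of sectional curvature at most $-1$. Rigidity comes from the Gauss--Bonnet formula for ruled triangles and an elementary symmetry of the Kahn--Markovic pants.
\end{abstract}

\maketitle

\section{Introduction}

On a closed hyperbolic $3$-manifold, the number of closed geodesics of length at most $L$ grows exponentially in $L$ with rate $2$. For a metric of sectional curvature at most $-1$ on the same manifold the rate is at least $2$, and it equals $2$ only when the metric is hyperbolic \cite{hamenstadt}. Calegari, Marques and Neves \cite{CMN} found an analogue of this statement in which geodesics are replaced by least area surfaces. Our aim is to give a simpler proof of their theorem.

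We begin with their definitions. Let $(M,\bar h)$ be a closed orientable hyperbolic $3$-manifold. A \emph{surface subgroup of genus $g$} is the image of $\pi_1(\Sigma)$ in $\pi_1(M)$ under a $\pi_1$-injective immersion of a closed orientable surface $\Sigma$ of genus $g\geq 2$. If $\Pi$ is a conjugacy class of surface subgroups and $h$ is a Riemannian metric on $M$, then $\area_h(\Pi)$ is the infimum of the $h$-areas of the immersions representing $\Pi$. We write $S_\varepsilon(M)$ for the set of classes whose limit set is a $(1+\varepsilon)$-quasicircle, that is, the image of a round circle under a $(1+\varepsilon)$-quasiconformal map of the sphere. The \emph{minimal surface entropy} of $h$ is
$$
E(h)=\lim_{\varepsilon\to 0}\liminf_{L\to\infty}\frac{\ln \#\{\Pi\in S_{\varepsilon}(M):\area_h(\Pi)\leq 4\pi(L-1)\}}{L\ln L}.
$$
The volume entropy $E_{vol}(h)$ is the exponential growth rate of the volume of balls in the universal cover.

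\begin{thm}[Calegari--Marques--Neves]\label{main.thm}
Every Riemannian metric $h$ on $M$ satisfies $E(h)\leq 2E_{vol}(h)^2$.

If $h$ has sectional curvature at most $-1$, then
$$E(h)\geq E(\bar h)=2,$$
and $E(h)=2$ exactly when $h$ is isometric to $\bar h$.
\end{thm}

The difficult part is the case of equality. The proof in \cite{CMN} takes limits of least area surfaces to produce totally geodesic hyperbolic planes for $h$. It needs curvature estimates and a Morse lemma for minimal surfaces, and an analysis of the construction of surface subgroups which shows that the surfaces spread over all of $M$. It then uses the theorems of Ratner, Shah and McMullen--Mohammadi--Oh on closures of planes, and the theorem of Brin--Gromov on the frame flow.

We replace all of this by a direct construction of surfaces of small area, based on two observations.

First, suppose that a single tangent plane has curvature less than $-1$. Then there is an open set of ideal triangles near which every ruled triangle has area smaller, by a definite amount, than the Gauss--Bonnet bound (Section \ref{triangles}).

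Second, the surfaces of Kahn and Markovic \cite{KM1} are made of right-angled hexagons that are close to ideal triangles, and a definite proportion of these falls in any open set (Section \ref{hexagons}). The reason is a symmetry. The condition that allows the pants to be glued says that the limit distribution of the triangles is unchanged when one vertex is moved and the other two are kept fixed. The three vertices play the same role, so the distribution is invariant under all of $\PSL$.

Filling the hexagons with ruled triangles therefore saves a fixed fraction of the area (Section \ref{area}), and counting finite covers gives $E(h)>2$ (Section \ref{final}). Minimal surfaces enter only to replace a Lipschitz map by an immersion of no larger area. Like \cite{CMN}, we rely on Kahn and Markovic for the existence and the count of surface subgroups. The statements we take from their work do not involve $h$ and do not say where in $M$ the surfaces lie. They are listed in Section \ref{prelim}, together with the other results we quote.

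Let us describe the closest earlier work.

Labourie \cite{labourie} recast the proof of \cite{CMN} in terms of invariant measures on a space of stable minimal surfaces, and obtained rigidity in this way for $h$ close to $\bar h$. His argument uses Ratner's measure classification and an equidistribution theorem for the Kahn--Markovic surfaces, later refined by Lowe--Neves \cite{lowe-neves} and Al Assal \cite{alassal}. Theorem \ref{equi.thm} below is a version of a step in these works. In particular, Al Assal \cite[Section 5]{alassal} deduces the equidistribution of the triangles from that of the feet of the pants together with that of closed geodesics. Our contribution to this step is the symmetry argument, which needs only the feet.

The reduction of $E(h)$ to a ratio of area to genus, by counting covers, comes from \cite{CMN} and is made explicit by Marques--Neves \cite[Proposition 2.1]{marques-neves}. Our proof of $E(h)\leq 2E_{vol}(h)^2$ is the one in \cite{CMN}. We note that the same argument gives $E(\bar h)\leq 2$ without Seppi's curvature estimate, once the entropy of a surface is compared with the dimension of its limit set, as in Sanders \cite{sanders}.

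Bounding area by straightening triangles is a classical device, see \cite{thurston}. In dimension two, Barge and Ghys \cite{barge-ghys} characterized constant curvature by the areas of ideal triangles. Versions of Theorem \ref{main.thm} in other settings appear in \cite{ALS,jiang,jiang-vargas}.

\section{Notation and preliminaries}\label{prelim}

Write $M=\Gamma\backslash\H^3$, where $\Gamma<\PSL$ and $\H^3=\C\times(0,\infty)$ has sphere at infinity $S^2_\infty=\C\cup\{\infty\}$. We denote by $X$ the same space with the lift of $h$. Geodesics are those of $\bar h$ unless we say otherwise.

When $h$ is negatively curved we use the classical Morse Lemma \cite[Chapter III.H]{bridson}. It identifies the compactification of $X$ with $\H^3\cup S^2_\infty$, and it bounds, in terms of $h$ alone, the Hausdorff distance between a geodesic and an $h$-geodesic with the same finite or ideal endpoints.

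\subsection{Surface groups}

For a subgroup $G<\Gamma$ and any $x\in X$, set
$$\omega_h(G)=\limsup_{r\to\infty}\frac1r\ln\#\{\phi\in G:d_h(x,\phi(x))\leq r\}.$$
Since $M$ is compact, $\omega_h(\Gamma)=E_{vol}(h)$. We quote five facts.

\begin{itemize}
\item[(A)] There is $c=c(M)$ such that, for large $g$, there are at most $(cg)^{2g}$ conjugacy classes of surface subgroups of genus at most $g$ \cite[Theorem 1.1]{KM2}.
\item[(B)] The number of subgroups of index $n$ in a surface group of genus $g$ is asymptotic to $2n(n!)^{2g-2}$ as $n\to\infty$ \cite{muller-puchta}.
\item[(C)] Every Riemannian metric $m$ on a closed orientable surface of genus $g\geq2$ satisfies $E_{vol}(m)^2\,\area(m)\geq 4\pi(g-1)$ \cite{katok,BCG}.
\item[(D)] A surface subgroup $G<\Gamma$ whose limit set $\Lambda(G)$ is a Jordan curve acts cocompactly on the convex hull of $\Lambda(G)$ \cite[Chapter 8]{thurston}, and $\omega_{\bar h}(G)$ is the Hausdorff dimension of $\Lambda(G)$ \cite{sullivan}. A $K$-quasiconformal map is H\"older continuous with exponent $1/K$ \cite{ahlfors}. Hence $\omega_{\bar h}(G)\leq 1+\varepsilon$ if the class of $G$ lies in $S_\varepsilon(M)$.
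\item[(E)] A $\pi_1$-injective Lipschitz map from a closed orientable surface of genus at least $2$ to $(M,h)$ is homotopic to a smooth immersion of no larger area. This is the existence theorem for least area maps \cite{schoen-yau,sacks-uhlenbeck}, combined with the absence of branch points due to Osserman and Gulliver; see \cite[Section 1]{FHS}.
\end{itemize}

\subsection{Frames and pants}

A \emph{frame} is an ordered pair of $\bar h$-orthonormal vectors at a point. The base frame sits at $o=(0,1)\in\H^3$, and its vectors point towards $\infty$ and $1$. We identify an element of $\PSL$ with the image of the base frame under it, so that the frames of $M$ form the compact manifold $\mathcal F=\Gamma\backslash\PSL$.

For $\zeta\in\C$ let $a_\zeta(z)=e^\zeta z$. The unit normal bundle $N(\gamma)$ of an oriented closed geodesic $\gamma$ of complex length $l$ is a flat torus, isometric to $\C/(2\pi i\Z+l\Z)$. A vector $v\in N(\gamma)$ determines the frame $(\gamma',v)$, and translating $v$ by $\zeta$ multiplies this frame on the right by $a_\zeta$.

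The following notions are from \cite[Section 2.1]{KM1}. A \emph{pair of pants} is an oriented three-holed sphere $P$ with a $\pi_1$-injective map to $M$. Its boundary curves, the \emph{cuffs}, are mapped to closed geodesics. Three disjoint arcs joining the cuffs in pairs, the \emph{seams}, are mapped to nonconstant geodesic arcs orthogonal to the cuffs. The seams cut $P$ into two hexagons, whose boundaries lift to right-angled hexagons in $\H^3$, and they cut $\partial P$ into six oriented \emph{half-cuffs}. The \emph{foot} of a half-cuff on $\gamma$ is the vector of $N(\gamma)$ at its initial point that points along the seam.

Given a side of a right-angled hexagon, take the unit tangent vectors of the two adjacent sides that point away from it. The \emph{complex length} of the side is the complex translation length of the screw motion along it that carries one vector to the other. Its real part is the ordinary length. The two halves of a cuff have the same complex length $\ell$. Their feet therefore give a single point in the quotient $N(\sqrt\gamma)$ of $N(\gamma)$ by the translation $\ell$, called the foot of the cuff. The pants are \emph{$(R,\eta)$-good} if $|\ell-R/2|<\eta$ for all three cuffs. For small $\eta$, the number $\ell$ is then determined by $\gamma$.

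\subsection{The Kahn--Markovic surfaces}

Two probability measures $\mu,\mu'$ on a metric space are \emph{$r$-equivalent} if $\mu(A)\leq\mu'(A_r)$ for all Borel sets $A$, where $A_r$ is the $r$-neighborhood of $A$. The relation is symmetric. Applying it to the superlevel sets of a bounded Lipschitz function $\psi$ gives
\begin{equation}\label{lipschitz}
\Big|\int\psi\,d\mu-\int\psi\,d\mu'\Big|\leq r\,\mathrm{Lip}(\psi).
\end{equation}

\begin{thm}[Kahn--Markovic]\label{KM.thm}
There is a constant $K_0$ such that the following holds for all small $\eta>0$ and all $R\geq R(M,\eta)$.
\begin{itemize}
\item[(i)] There is a nonempty finite family $\mathcal P$ of $(R,\eta)$-good pants, with repetitions allowed, such that for each oriented closed geodesic $\gamma$ occurring as a cuff, the normalized counting measure of the feet of $\mathcal P$ in $N(\gamma)$ is $\frac{\eta}{3R}$-equivalent to the normalized Lebesgue measure.
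\item[(ii)] Let a closed connected oriented surface be glued from $(R,\eta)$-good pants. Suppose that at each cuff $\gamma$ the feet $v,v'\in N(\sqrt\gamma)$ of the pants on its left and on its right satisfy $|v-v'-1-i\pi|<\eta/R$. Then the surface is $\pi_1$-injective and its class lies in $S_{K_0\eta}(M)$.
\end{itemize}
\end{thm}

Part (ii) is \cite[Theorem 1.3]{KM1}. Part (i) comes from \cite[Theorem 3.4]{KM1}. In the form above it is \cite[Theorem 2.10(2)]{liu-markovic} with rational coefficients, after clearing denominators. We recall how Kahn and Markovic combine the two parts.

\begin{cor}\label{glue.cor}
The pants of $\mathcal P$, together with an oppositely oriented copy of each, can be glued into a closed oriented surface all of whose components represent classes in $S_{K_0\eta}(M)$.
\end{cor}

\begin{proof}
Lebesgue measure is translation invariant, so the normalized counting measure of the feet in $N(\sqrt\gamma)$ is $\frac{2\eta}{3R}$-equivalent to its translate by $1+i\pi$. By Hall's marriage theorem, there is a permutation $\sigma$ of the cuffs of $\mathcal P$ that are mapped to $\gamma$ such that
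$$|\mathrm{foot}(\sigma(C))-\mathrm{foot}(C)-1-i\pi|<\eta/R$$
for each such cuff $C$. Glue $\sigma(C)$ to the oppositely oriented copy of $C$, for all $\gamma$ and $C$, and apply (ii).
\end{proof}

\section{Ruled triangles}\label{triangles}

In this section $h$ has sectional curvature $\sec\leq -1$, and all geometric notions refer to $h$.

Let $y_1,y_2,y_3\in X$ be distinct. The \emph{ruled triangle} $\Delta(y_1,y_2,y_3)$ is swept out by the geodesic segments from the apex $y_1$ to the points of the segment $[y_2,y_3]$. Parametrizing the base and the rulings with constant speed, we regard it as a Lipschitz map of a Euclidean triangle. If $\theta_j\in[0,\pi]$ is the angle in $X$ between the two sides at $y_j$, we define the \emph{defect}
$$D(y_1,y_2,y_3)=\pi-\theta_1-\theta_2-\theta_3-\area_h(\Delta(y_1,y_2,y_3)).$$

\begin{thm}\label{defect.thm}
The defect is nonnegative. If $\sec\not\equiv-1$, then there are $\delta>0$, distinct points $\xi_1,\xi_2,\xi_3\in S^2_\infty$, and disjoint neighborhoods $U_j$ of $\xi_j$ in $X\cup S^2_\infty$, such that $D(y_1,y_2,y_3)\geq\delta$ whenever $y_j\in U_j\cap X$ for $j=1,2,3$.
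\end{thm}

\begin{proof}
If the three points lie on a geodesic, then the angles are $0,0,\pi$ in some order and $D=0$. Otherwise no ruling is tangent to the base, so $\Delta$ is immersed away from $y_1$. Its second fundamental form vanishes in the direction of the rulings and thus has nonpositive determinant. By the Gauss equation, the curvature of $\Delta$ satisfies $K\leq\sec(T\Delta)$.

The intrinsic angle $\Theta$ of $\Delta$ at $y_1$ is the length of the curve that the rulings trace on the unit sphere of $T_{y_1}X$, so $\Theta\geq\theta_1$. The sides are geodesics, and the Gauss--Bonnet formula gives $-\int_\Delta K\,dA=\pi-\Theta-\theta_2-\theta_3$. Hence
\begin{equation}\label{defect.ineq}
D\geq\int_\Delta\big(-1-\sec(T\Delta)\big)\,dA,
\end{equation}
and the integrand is nonnegative.

Now let $u,v\in T_pX$ be orthonormal with $\sec(u,v)<-1$. Choose $\kappa>0$ and a neighborhood $\mathcal N$ of $(u,v)$ in $TX\oplus TX$ such that
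$$\big(-1-\sec(u',v')\big)\,|u'\wedge v'|\geq\kappa\quad\text{for all }(u',v')\in\mathcal N.$$
Let $\xi_1,\xi_2,\xi_3$ be the endpoints of the rays with initial velocities $v,-u,u$.

Given $y_j$ near $\xi_j$, let $b$ be the unit speed geodesic from $y_2$ to $y_3$, with $b(0)$ its closest point to $p$, and let $V=-\nabla d_h(y_1,\cdot)$. As $y_j\to\xi_j$, the pair $(b'(0),V(b(0)))$ tends to $(u,v)$. Since the curvature is bounded, Hessian comparison bounds $|\nabla V|$ on the unit ball about $p$, uniformly for $y_1$ near $\xi_1$.

The map $\Phi(s,t)=\exp_{b(s)}(tV)$, for small $s,t\geq0$, parametrizes a piece of $\Delta$. We have $\Phi_t=V\circ\Phi$ and
$$\nabla_s\Phi_s|_{t=0}=0,\qquad\nabla_t\Phi_t=0,\qquad\nabla_t\Phi_s=\nabla_s\Phi_t=\nabla_{\Phi_s}V.$$
So the pair $(\Phi_s,\Phi_t)$ has uniformly bounded covariant derivative along the path from $(0,0)$ to $(s,0)$ to $(s,t)$. It follows that there are $r>0$ and neighborhoods $U_j$ such that $(\Phi_s,\Phi_t)\in\mathcal N$ on $[0,r]^2$ whenever $y_j\in U_j\cap X$. Then \eqref{defect.ineq} gives $D\geq\kappa r^2$.
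\end{proof}

\section{Equidistribution of hexagons}\label{hexagons}

Fix $\eta_k\to0$ and $R_k\to\infty$ for which Theorem \ref{KM.thm} holds, and let $\mathcal P_k$ be the corresponding families of pants. For a half-cuff $\alpha$ of $\mathcal P_k$, let $F_\alpha\in\mathcal F$ be the frame determined by its foot, and set
$$T_\alpha=F_\alpha\,a_{R_k/4}.$$
This is a frame near the midpoint of $\alpha$. Let $\nu_k$ be the average of the Dirac masses at $T_\alpha$ over all half-cuffs of $\mathcal P_k$. In this section we prove the following.

\begin{thm}\label{equi.thm}
The measures $\nu_k$ converge weakly to the Haar probability measure of $\mathcal F$.
\end{thm}

Denote by $\alpha'$ and $\alpha''$ the half-cuffs that follow $\alpha$ around its hexagon. A lift of the hexagon to $\H^3$ lifts its three frames to $\PSL$, and the element $w_\alpha=T_\alpha^{-1}T_{\alpha'}$ does not depend on the lift.

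\begin{lemm}\label{rotation.lemm}
As $k\to\infty$, the elements $w_\alpha$ converge, uniformly in $\alpha$, to the map $w(z)=1-1/z$, which sends $(0,\infty,1)$ to $(\infty,1,0)$.
\end{lemm}

\begin{proof}
Write $R=R_k$. Let $\ell,\ell',\ell''$ be the complex lengths of $\alpha,\alpha',\alpha''$, each of which is $R/2+o(1)$. Let $d$ be the complex length of the seam from $\alpha$ to $\alpha'$, and put $\tau=\tanh(d/2)$. The cosine rule for right-angled hexagons (see \cite[Section 2]{KM1}) reads
$$\cosh d\,\sinh\ell\,\sinh\ell'=\cosh\ell\,\cosh\ell'+\cosh\ell''.$$
Therefore
$$\tau^2=\frac{\cosh(\ell-\ell')+\cosh\ell''}{\cosh(\ell+\ell')+\cosh\ell''}=(1+o(1))\,e^{-R/2}.$$
Since $\mathrm{Re}\,d>0$ we have $\mathrm{Re}\,\tau>0$, and so $\tau e^{R/4}\to1$.

To pass from $F_\alpha$ to $F_{\alpha'}$, we move along $\alpha$, move along the seam, and reverse both vectors. These steps are the right multiplications by $a_\ell$, by $z\mapsto(z+\tau)/(\tau z+1)$, and by $z\mapsto-1/z$. Thus $F_\alpha^{-1}F_{\alpha'}(z)=e^\ell(\tau z-1)/(z-\tau)$. Conjugating by $a_{R/4}$, we get
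$$w_\alpha(z)=e^{\ell-R/2}\,\frac{\tau e^{R/4}z-1}{z-\tau e^{-R/4}},$$
whose coefficients tend to those of $(z-1)/z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equi.thm}]
As $\mathcal F$ is compact, it is enough to show that every subsequential limit $\nu$ is invariant under the right action of $\PSL$.

Let $\psi$ be a smooth function on $\mathcal F$. Because the $a_\zeta$ commute, the function $F\mapsto\psi(Fa_\zeta)$ is Lipschitz on each torus $N(\gamma)$, with a constant independent of $\gamma$ and $\zeta$. Its Lebesgue mean on the torus does not depend on $\zeta$. Applying \eqref{lipschitz} and Theorem \ref{KM.thm} (i) on each torus, we see that the averages over all $\alpha$ of $\psi(F_\alpha a_{R_k/4+\zeta})$ and of $\psi(F_\alpha a_{R_k/4})$ differ by $O(\eta_k/R_k)$. Hence $\nu$ is invariant under every $a_\zeta$.

The map $\alpha\mapsto\alpha'$ permutes the half-cuffs and $T_{\alpha'}=T_\alpha w_\alpha$. By Lemma \ref{rotation.lemm}, $\nu$ is also invariant under $w$.

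Finally, these elements generate $\PSL$. Indeed, identify $T\in\PSL$ with the triple $(T(0),T(\infty),T(1))$ of distinct points of $S^2_\infty$. Right multiplication by a suitable $a_\zeta$ moves the third point to any position different from the first two, and right multiplication by $w$ permutes the points cyclically. Any triple can be turned into any other by moving one point at a time.
\end{proof}

\section{Area inequality}\label{area}

We keep the notation of Section \ref{hexagons} and combine the last two theorems.

\begin{thm}\label{area.thm}
Suppose that $h$ has sectional curvature at most $-1$. There is $\lambda\in(0,1]$ such that, for every $\varepsilon>0$, some $\Pi\in S_\varepsilon(M)$ satisfies
$$\area_h(\Pi)\leq4\pi\lambda(g-1),$$
where $g$ is the genus of $\Pi$. If $\sec\not\equiv-1$, one can take $\lambda<1$.
\end{thm}

\begin{proof}
Throughout the proof $k$ is large.
\medskip

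\noindent{\bf Step 1: filling a pair of pants.}
Let $P\in\mathcal P_k$, and lift it to an equivariant map $\tilde P\to\H^3$. Each vertex $x$ of a lifted hexagon lies on a lifted cuff. By the Morse Lemma, the $h$-geodesic with the same endpoints as this cuff contains a point $y$ whose distance from $x$ is bounded in terms of $h$. Choose these points equivariantly. After sliding them slightly along their $h$-geodesics, we may assume that the six points of each hexagon are distinct.

If $x_-,x,x_+$ are consecutive vertices on a lifted cuff, then $y$ lies between $y_-$ and $y_+$. Indeed, these three points lie on one $h$-geodesic, and the Morse Lemma places $y$ at bounded distance from the $h$-segment $[y_-,y_+]$, while its distances to $y_-$ and $y_+$ tend to infinity with $R_k$.

Cut each hexagon into four triangles along the diagonals that join the initial points of its half-cuffs. Choose an apex in each of the eight triangles of $P$, and map the lifts of each triangle to the ruled triangles spanned by the corresponding points $y$. This defines a Lipschitz map $f_P:P\to M$ that takes the cuffs to closed $h$-geodesics. It is homotopic to the original map, because both induce the same homomorphism on $\pi_1(P)$.

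At each of the six vertices, the two boundary edges leave in opposite directions. By the triangle inequality on the unit sphere, the angles of the triangles at that vertex add up to at least $\pi$. Summing the definition of the defect over the eight triangles, we obtain
\begin{equation}\label{pants.area}
\area_h(f_P)\leq 8\pi-6\pi-\sum D=2\pi-\sum D.
\end{equation}
In particular, $\area_h(f_P)\leq2\pi$ by Theorem \ref{defect.thm}.
\medskip

\noindent{\bf Step 2: averaging over the pants.}
We claim that, with suitable choices of apexes,
\begin{equation}\label{average.area}
\sum_{P\in\mathcal P_k}\area_h(f_P)\leq2\pi\lambda\,\#\mathcal P_k
\end{equation}
for some $\lambda$ as in the statement, independent of $k$. If $\sec\equiv-1$, take $\lambda=1$.

Otherwise, let $\delta$, $\xi_j$, $U_j$ be given by Theorem \ref{defect.thm}, and let $T\in\PSL$ send $(0,\infty,1)$ to $(\xi_1,\xi_2,\xi_3)$. In a lifted hexagon, the initial points of $\alpha,\alpha',\alpha''$ are
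$$T_\alpha(o_k),\qquad T_\alpha w_\alpha(o_k),\qquad T_\alpha w_\alpha w_{\alpha'}(o_k),$$
where $o_k=(0,e^{-R_k/4})$ tends to $0\in S^2_\infty$. By Lemma \ref{rotation.lemm}, these three points tend to $\xi_1,\xi_2,\xi_3$ as $k\to\infty$ and $T_\alpha\to T$. So do the corresponding points $y_1,y_2,y_3$, which are at bounded distance from them. Hence $T$ has an open neighborhood $W$ such that, for large $k$,
$$T_\alpha\in W\implies D(y_1,y_2,y_3)\geq\delta.$$

Let $2\beta>0$ be the Haar measure of the image of $W$ in $\mathcal F$. By Theorem \ref{equi.thm}, for large $k$ a proportion at least $\beta$ of the half-cuffs have $T_\alpha$ in this image. So a proportion at least $\beta$ of the pants contain such a half-cuff. In each of these pants pick one, and take its initial point as the apex of the central triangle of its hexagon. Then \eqref{pants.area} gives $\area_h(f_P)\leq2\pi-\delta$ for these pants. This proves \eqref{average.area} with $\lambda=1-\beta\delta/(2\pi)$, which is positive since $\delta\leq\pi$.
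\medskip

\noindent{\bf Step 3: closing up.}
Let $S_k$ be the surface given by Corollary \ref{glue.cor}, with every cuff thickened to an annulus. By homotopy extension, its map to $M$ is homotopic to a Lipschitz map that equals $f_P$ on both copies of each $P\in\mathcal P_k$.

On the universal cover of one of the annuli, this map lifts to a map into $X$ that is equivariant under a nontrivial $\phi\in\Gamma$. Both boundary lines go to $\phi$-invariant $h$-geodesics, and hence to the unique axis of $\phi$ in $X$. Compose the lift with the nearest point projection onto this axis. This changes the map on the annulus by a homotopy fixing the boundary, and makes its area zero.

By \eqref{average.area}, the resulting map of $S_k$ has area at most
$$4\pi\lambda\,\#\mathcal P_k=2\pi\lambda\,|\chi(S_k)|.$$
Therefore some component, of genus $g$, has area at most $4\pi\lambda(g-1)$. By (E) the same bound holds for $\area_h(\Pi)$, where $\Pi$ is the class of that component, and $\Pi\in S_\varepsilon(M)$ once $K_0\eta_k\leq\varepsilon$.
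\end{proof}

\section{Proof of Theorem \ref{main.thm}}\label{final}

Let $n_h(L,\varepsilon)$ be the number of $\Pi\in S_\varepsilon(M)$ with $\area_h(\Pi)\leq4\pi(L-1)$.

We start with the upper bounds, for which $h$ is arbitrary. Let $\iota:\Sigma\to M$ be a $\pi_1$-injective immersion with surface subgroup $G$ of genus $g$. Its lift to the universal covers is equivariant and does not increase distances, when $\Sigma$ carries the metric $\iota^*h$. Counting orbit points, we get $E_{vol}(\iota^*h)\leq\omega_h(G)$. Applying (C) and taking the infimum over the immersions in the class $\Pi$ of $G$ gives
$$4\pi(g-1)\leq\omega_h(G)^2\,\area_h(\Pi).$$
Suppose that $\omega_h(G)\leq\omega$ for all classes in $S_\varepsilon(M)$. Then each class counted by $n_h(L,\varepsilon)$ has genus at most $1+\omega^2(L-1)$, and (A) yields
$$\limsup_{L\to\infty}\frac{\ln n_h(L,\varepsilon)}{L\ln L}\leq2\omega^2.$$
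We can always take $\omega=\omega_h(\Gamma)=E_{vol}(h)$. For $h=\bar h$ we can take $\omega=1+\varepsilon$, by (D). Letting $\varepsilon\to0$, we conclude that
\begin{equation}\label{upper}
E(h)\leq2E_{vol}(h)^2\qquad\text{and}\qquad E(\bar h)\leq2.
\end{equation}

Next suppose that $h$ has sectional curvature at most $-1$. Fix $\varepsilon>0$, let $\lambda$, $\Pi$ and $g$ be given by Theorem \ref{area.thm}, and let $G$ represent $\Pi$. Set
$$n=\left\lfloor\frac{L-1}{\lambda(g-1)}\right\rfloor.$$
A subgroup $H<G$ of index $n$ has the same limit set as $G$. Passing to covers shows that its class has area at most $n\,\area_h(\Pi)\leq4\pi(L-1)$, so this class is counted by $n_h(L,\varepsilon)$.

An element of $\Gamma$ that conjugates $H$ to another subgroup of index $n$ in $G$ lies in the stabilizer $\hat G<\Gamma$ of $\Lambda(G)$. The index $q=[\hat G:G]$ is finite, because $\hat G$ acts properly discontinuously on the convex hull of $\Lambda(G)$ and $G$ acts cocompactly there. So each conjugacy class contains at most $[\hat G:H]=qn$ of these subgroups. By (B), we have $n_h(L,\varepsilon)\geq(n!)^{2g-2}/q$ for large $L$. Since $\ln n!\sim n\ln n$,
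$$\liminf_{L\to\infty}\frac{\ln n_h(L,\varepsilon)}{L\ln L}\geq\frac2\lambda.$$
As $\lambda$ does not depend on $\varepsilon$, we obtain $E(h)\geq2/\lambda\geq2$. Taking $h=\bar h$ and using \eqref{upper} gives $E(\bar h)=2$.

If $\sec\not\equiv-1$, we can take $\lambda<1$, and so $E(h)>2$. If $\sec\equiv-1$, Mostow rigidity provides an isometry from $(M,h)$ to $(M,\bar h)$ that is homotopic to the identity. Then $\area_h(\Pi)=\area_{\bar h}(\Pi)$ for all $\Pi$, and $E(h)=2$. \qed

\end{document}
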